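# Short proofs of the Jost–Zhang theorems on Lovász extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Zhang proved two main results on multi-way Lovász extensions: an optimization theorem and an eigenvalue theorem. We give short proofs of both. Our proof of the eigenvalue theorem uses no triangulations, polar cones, bisubmodularity or critical point theory. It also shows that the submodularity hypothesis in the Cheeger identity is unnecessary.

## 1. Results

### Setting

Let $V=\{1,\dots,n\}$, let $\|\cdot\|$ be the maximum norm, and write $\{x>t\}=\{i:x_i>t\}$. Identify a disjoint pair $(A,B)$ of subsets of $V$ with $\mathbf 1_A-\mathbf 1_B\in T=\{-1,0,1\}^n$. The *layers* of $x\in\mathbb R^n$ are
$$x^t=\mathbf 1_{\{x>t\}}-\mathbf 1_{\{x<-t\}}\in T\qquad(t\ge0).$$

Let $0\in\mathcal A\subseteq T$, and let $D$ be the set of vectors whose layers all lie in $\mathcal A$. As in [JZ], discrete functions are normalized to vanish at $0$, that is, at the empty set or tuple. The *Lovász extension* of a function $f$ on $\mathcal A$ is
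$$f^L(x)=\int_0^{\|x\|}f(x^t)\,dt\qquad(x\in D).\tag{1}$$
It is positively homogeneous and agrees with $f$ on $\mathcal A\subseteq D$. It is Lipschitz, because $x^t=y^t$ outside a set of measure at most $\|x-y\|_1$.

Formula (1) covers all four extensions of [JZ] on their feasible domains. For the $k$-way versions, concatenate the $k$ indicator vectors. For the unsigned versions, take $\mathcal A\subseteq\{0,1\}^n$. The usual term $f(V)\min_i x_i$ is then the integral over $[0,\min_i x_i]$.

**Theorem 1 (optimization;** [JZ, Theorems 1, 3 and 3.1]**).**

**(i)** Let $f,g:\mathcal A\to[0,\infty)$ with $g\not\equiv0$, and let $\tilde f,\tilde g:D\to\mathbb R$ extend them. If $\tilde f\ge f^L$ and $\tilde g\le g^L$, then
$$\min_{s\in\mathcal A,\ g(s)>0}\frac{f(s)}{g(s)}=\inf_{x\in D,\ \tilde g(x)>0}\frac{\tilde f(x)}{\tilde g(x)}.$$
If instead $\tilde f\le f^L$ and $\tilde g\ge g^L$, the same holds with max and sup, provided $f$ vanishes wherever $g$ does. With this proviso for the maximum, both identities also hold for $\tilde f=((f^\alpha)^L)^{1/\alpha}$ and $\tilde g=((g^\alpha)^L)^{1/\alpha}$, for any $\alpha>0$.

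**(ii)** Let $\mathbf f:\mathcal A\to\mathbb R^d_{\ge0}$. Let $H:\mathbb R^d_{\ge0}\setminus\{0\}\to[-\infty,\infty]$ be zero-homogeneous, with $H(u+v)\ge\min\{H(u),H(v)\}$. Then, omitting points where the argument of $H$ is zero,
$$\min_{\mathcal A}H\circ\mathbf f=\inf_D H\circ\mathbf f^L.$$

**(iii)** With $\mathbf f$ as in (ii), let $P,Q:\mathbb R^d_{\ge0}\to[0,\infty)$ be $p$-homogeneous, where $p>0$ and $Q\circ\mathbf f\not\equiv0$. If $P^{1/p}$ is subadditive and $Q^{1/p}$ is superadditive, then
$$\max_{\mathcal A}\,(P/Q)\circ\mathbf f=\sup_D\,(P/Q)\circ\mathbf f^L.$$
Interchanging the two conditions gives the identity for min and inf. Here $r/0=\infty$ for $r>0$, and $0/0$ is omitted.

For the second theorem take $\mathcal A=T$, so that $D=\mathbb R^n$. The Clarke derivative and subdifferential of a Lipschitz function $F$ are
$$F^\circ(x;z)=\limsup_{y\to x,\ \varepsilon\downarrow0}\frac{F(y+\varepsilon z)-F(y)}{\varepsilon},\qquad
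\partial F(x)=\{u:\langle u,z\rangle\le F^\circ(x;z)\ \text{for all }z\}.$$
A vector $x\ne0$ is an *eigenvector* of $(F,G)$ with *eigenvalue* $\lambda$ if $0\in\partial F(x)-\lambda\,\partial G(x)$.

For even $F,G$ with $G>0$ away from $0$, the second min-max value is
$$\lambda_2=\inf_S\ \max_{x\in S}\frac{F(x)}{G(x)}.$$
Here $S$ ranges over compact symmetric subsets of $\mathbb R^n\setminus\{0\}$ of Krasnoselskii genus at least two. This means that every odd continuous real function on $S$ has a zero.

**Theorem 2 (eigenvalues;** [JZ, Theorem 4], **strengthened).** Let $f,g:T\to\mathbb R$, $F=f^L$ and $G=g^L$.

**(a)** Every eigenvalue of $(F,G)$ has an eigenvector of the form $\mathbf 1_A-\mathbf 1_B$.

**(b)** Suppose that $2f(A,B)=f(A,A^c)+f(B^c,B)$ for all disjoint pairs $(A,B)\neq(\varnothing,\varnothing)$, and likewise for $g$. Then every eigenvalue has an eigenvector in $\{-1,1\}^n$.

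**(c)** If $f\ge0$ and $g$ is a nonzero constant on $T\setminus\{0\}$, then every vector in $\{-1,1\}^n$ is an eigenvector.

**(d)** Let $n\ge2$, $f(A,B)=a(A)+a(B)$ and $g(A,B)=b(A)+b(B)$, with $a(\varnothing)=b(\varnothing)=0$. Suppose that $a(A)=a(A^c)\ge0$ for all $A$, and that $b$ is nondecreasing and positive on nonempty sets. Put
$$h=\min_{A\ne\varnothing,V}\frac{a(A)}{\min\{b(A),b(A^c)\}}.$$
Then
$$\lambda_2=h=\min_{0\ne x\perp\mathbf 1}\frac{F(x)}{\min_tG(x-t\mathbf 1)}
=\min_{\substack{A,B\ne\varnothing\\A\cap B=\varnothing}}\max\Big\{\frac{a(A)}{b(A)},\frac{a(B)}{b(B)}\Big\}.$$
Moreover, $h$ is the least eigenvalue that has a nonconstant eigenvector.

The introduction of [JZ] leaves out the proviso in Theorem 1(i) and the sign conditions in Theorem 2(c),(d). Section 5 shows that the statements are false without them. We do not revisit the graph applications or the algorithms of [JZ].

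### Previous work and what is new

Theorem 1 descends from the thresholding arguments of Hein and Setzer [HS], of Bühler, Rangapuram, Setzer and Hein [BRSH], and, for set pairs, of Chang, Shao, Zhang and Zhang [CSZZ]. A measurable version appears in [Z]. The known proofs in the finite case are already elementary, and ours is a compression of the same idea. It needs no sorting, no choice of a best threshold, and no distinction between the four extensions.

The main simplification concerns Theorem 2. Its prototype is the spectral theory of the graph 1-Laplacian, due to Hein and Bühler [HB] and Chang [Ch]. See [LM] for submodular hypergraphs and [SYZZ] for other cut problems. The only proof of the general theorem that I know is in [JZ, Propositions 3.7–3.11]. The two proofs compare as follows.

| Part | Proof in [JZ] | Proof here |
|---|---|---|
| (a), (b) | Subdifferentials on faces of linear pieces. For (b), a subdivision of a simplex into $2^{k-1}$ simplices, across which linearity is checked. | One translation identity. |
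| (c) | A lemma on polar cones, tangent cones of a sublevel set for every permutation, and approximation by positive functions. | $\mathbf 1$ minimizes $F$ on $\mathbf 1+\mathbb R^n_{\ge0}$. |
| (d) | Bisubmodularity of $g$, convexity of $G$, and a general second-eigenvalue theorem imported from [JZ2]. | Two sign inequalities for $F-hG$, and a median. |

Medians are a classical tool for Cheeger problems; see [HB, Ch, LM]. Here a continuous median gives both the min-max bound and the eigenvalue equation directly. As a result, **(d) no longer requires $b$ to be submodular**. For example, it applies to $b(A)=|A|^2$, for which $G$ is not convex.

## 2. Proof of Theorem 1

In each case let $c$ be the discrete optimum. Since $\mathcal A\subseteq D$, the continuous objective takes the value $c$. It remains to show that $c$ bounds it on $D$.

**(i)** We have $f\ge cg$ on $\mathcal A$, with $c\ge0$. Integrating in (1) gives
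$$\tilde f\ge f^L\ge c\,g^L\ge c\,\tilde g.$$
For the maximum, reverse the inequalities. For the power extensions, integrate $f^\alpha\ge c^\alpha g^\alpha$, or its reverse, and take roots.

**(ii), (iii)** By (1), $\mathbf f^L(x)$ is a finite nonnegative combination of values of $\mathbf f$. So any convex cone containing $\mathbf f(\mathcal A)$ contains $\mathbf f^L(D)$. For (ii), use the cone $\{H\ge c\}\cup\{0\}$. For the maximum in (iii), the case $c=\infty$ is trivial, and otherwise we use $\{P^{1/p}\le c^{1/p}Q^{1/p}\}$. For the minimum, reverse this inequality. Each of these sets is closed under addition and positive scaling by hypothesis. ∎

## 3. Proof of Theorem 2(a)–(c)

We use only the following textbook facts about Lipschitz functions on $\mathbb R^n$ [Cl, §§2.1–2.4].

- The map $x\mapsto\partial F(x)$ has closed graph. For convex $F$ it is the usual subdifferential.
- For real $c$, we have $\partial(cF)=c\,\partial F$ and $\partial(F+G)\subseteq\partial F+\partial G$.
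- *Fermat's rule.* If $x$ minimizes $F$ on a convex set $K$, then some $u\in\partial F(x)$ satisfies $\langle u,y-x\rangle\ge0$ for all $y\in K$.

As in [JZ], we prove (a) and (b) by moving to a point where both subdifferentials are at least as large.

**Lemma.** Let $F$ be Lipschitz and positively homogeneous. Suppose that
$$F(y+rs)=F(y)+rF(s)\qquad\text{for all $y$ near $x$ and all $r>0$.}\tag{2}$$
Then $\partial F(x)\subseteq\partial F(s)$.

*Proof.* By (2) and homogeneity, $\partial F(x)=\partial F(x+rs)=\partial F(s+x/r)$. Let $r\to\infty$ and use the closed graph property. ∎

So if $x$ is an eigenvector, $s\ne0$, and both $F$ and $G$ satisfy (2), then $s$ is an eigenvector with the same eigenvalue.

**Proof of (a).** Let $x$ be an eigenvector. Choose $\tau\in(0,\|x\|)$ different from every $|x_i|$, and put $s=x^\tau\neq0$. For $y$ near $x$ we still have $y^\tau=s$. The layers of $y+rs$ are therefore those of $y$, with the layer $s$ inserted on the interval $[\tau,\tau+r]$. By (1), both $F$ and $G$ satisfy (2). ∎

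**Proof of (b).** By (a), take an eigenvector $x=\mathbf 1_A-\mathbf 1_B$, and put $s=\mathbf 1_A-\mathbf 1_{A^c}$. With $k(E)=f(E,E^c)$, the hypothesis turns (1) into
$$2F(y)=\int_{-\|y\|}^{\|y\|}k(\{y>t\})\,dt.$$
Let $\|y-x\|<\frac12$. Then $\{y>\frac12\}=A$. Also $\|y+rs\|=\|y\|+r$, because $|y_i|$ is largest at an index in $A\cup B$, where $y_i$ and $s_i$ have the same sign.

Adding $rs$ raises the coordinates above $\frac12$ by $r$ and lowers the others by $r$. It thus inserts into the integral an interval of length $2r$ on which the level set is $A$, and translates the two remaining pieces. Hence
$$F(y+rs)=F(y)+rk(A)=F(y)+rF(s).$$
The same holds for $G$. ∎

**Proof of (c).** Changing the signs of coordinates preserves the hypotheses, so it suffices to treat the vector $\mathbf 1$. For $z\ge0$, formula (1) gives
$$F(\mathbf 1+z)=F(\mathbf 1)+F(z)\ge F(\mathbf 1).$$
By Fermat's rule, $\partial F(\mathbf 1)$ contains a vector $u\ge0$. Since $G=c\|\cdot\|$ with $c\ne0$, the set $\partial G(\mathbf 1)$ is $c$ times the probability simplex. So $u\in\lambda\,\partial G(\mathbf 1)$ for $\lambda=\|u\|_1/c$. ∎

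## 4. Proof of Theorem 2(d)

The functions $F$ and $G$ are even, and $G>0$ away from $0$. By (1) and the symmetry of $a$,
$$F(x)=\int_{\mathbb R}a(\{x>r\})\,dr,\qquad
G(x-t\mathbf 1)=\int_{-\infty}^tb(\{x\le r\})\,dr+\int_t^\infty b(\{x>r\})\,dr.\tag{3}$$
In particular, adding a constant vector does not change $F$.

Call a set $A$ *small* if $b(A)\le b(A^c)$. Subsets of small sets are small, and so are complements of sets that are not small. The empty set is small and $V$ is not. The number $h$ is the minimum of $a/b$ over nonempty small sets; let $C$ attain it.

Call a vector $x$ *balanced* if $\{x>0\}$ and $\{x<0\}$ are both small. Put $\Phi=F-hG$. The proof rests on three observations.

**(I) $\Phi\ge0$ on balanced vectors.** Indeed, $a-hb\ge0$ on small sets, and for balanced $x$ every set occurring in (1) is small.

**(II) $\Phi\le0$ on the plane $\Pi=\operatorname{span}(\mathbf 1,\mathbf 1_C)$.** For every $t$ we have $F(\mathbf 1_C-t\mathbf 1)=a(C)=hb(C)$. We also have $G(\mathbf 1_C-t\mathbf 1)\ge b(C)$, since for $0<r<1$ the integrand in (3) is $b(C)$ or $b(C^c)$. Homogeneity, evenness and continuity give the claim on all of $\Pi$.

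**(III) There is an odd continuous function $m$ such that $x-m(x)\mathbf 1$ is always balanced.** Let $\mu(x)$ be the least $t$ for which $\{x>t\}$ is small. The function $\mu$ is monotone and satisfies $\mu(x+t\mathbf 1)=\mu(x)+t$, so it is 1-Lipschitz. The set $\{x\ge\mu(x)\}$ is not small, so $\{x<\mu(x)\}$ is small. This says that $\mu(x)\le-\mu(-x)$. For every $t$ between these two numbers, $x-t\mathbf 1$ is balanced. Take the midpoint, $m(x)=\frac12(\mu(x)-\mu(-x))$.

We now deduce each assertion.

**The min-max value.** On any set of genus at least two, $m$ has a zero. That point is balanced, so $\lambda_2\ge h$ by (I). The unit circle of $\Pi$ has genus at least two by the intermediate value theorem, so $\lambda_2\le h$ by (II).

**The quotient formula.** By (I) and (III),
$$F(x)=F(x-m(x)\mathbf 1)\ge h\min_tG(x-t\mathbf 1).\tag{4}$$
The minimum is positive when $x$ is nonconstant. By (II), equality holds on $\Pi$, which contains a nonzero vector orthogonal to $\mathbf 1$.

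**The pair formula.** Of two disjoint nonempty sets at least one is small, so the larger of the two ratios is at least $h$. The pair $(C,C^c)$ attains $h$.

**The number $h$ is an eigenvalue.** Let $x=\mathbf 1_C-m(\mathbf 1_C)\mathbf 1$, which is nonconstant. Given $z\in\mathbb R^n$, put
$$y_\varepsilon=\mathbf 1_C-m(\mathbf 1_C+\varepsilon z)\mathbf 1.$$
Then $y_\varepsilon\to x$ as $\varepsilon\downarrow0$. The vector $y_\varepsilon$ lies in $\Pi$, and $y_\varepsilon+\varepsilon z$ is balanced. Thus
$$\Phi(y_\varepsilon+\varepsilon z)\ge0\ge\Phi(y_\varepsilon).$$
So $\Phi^\circ(x;z)\ge0$ for every $z$, which gives $0\in\partial\Phi(x)\subseteq\partial F(x)-h\,\partial G(x)$.

**No smaller eigenvalue has a nonconstant eigenvector.** Let $x$ be nonconstant, and suppose $u=\lambda v$ with $u\in\partial F(x)$ and $v\in\partial G(x)$. Homogeneity and the Lipschitz property give $F^\circ(x;\pm x)=\pm F(x)$. This yields Euler's identity $\langle u,x\rangle=F(x)$, and likewise $\langle v,x\rangle=G(x)$. Hence $F(x)=\lambda G(x)$.

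If $\lambda=0$, then (4) forces $h=0$. Otherwise $\langle v,\mathbf 1\rangle=\langle u,\mathbf 1\rangle/\lambda=0$, because $F^\circ(x;\pm\mathbf 1)=0$. Put $A=\{x>0\}$. For $y$ near $x$ and $r$ near $0$ we have $\{y>r\}\supseteq A$. So (3) and the monotonicity of $b$ give
$$0=\langle v,-\mathbf 1\rangle\le G^\circ(x;-\mathbf 1)\le b(A^c)-b(A).$$
Thus $\{x>0\}$ is small. The same argument applies to the eigenvector $-x$, so $x$ is balanced. By (I), $\lambda=F(x)/G(x)\ge h$. ∎

## 5. The side conditions cannot be dropped

All the examples have $n=2$.

**The maximum in Theorem 1(i).** On $\mathcal A=\{0,1\}^2$, take $f(s)=s_1$ and $g(s)=s_2$. The discrete maximum over $g>0$ is $1$, while $f^L/g^L=x_1/x_2$ is unbounded. If one instead admits $r/0=\infty$ for $r>0$, no proviso is needed: whenever it fails, both sides are infinite.

**Theorem 2(c).** Take $f(s)=s_1-s_2$ and $g=1$. Then $\partial F(\mathbf 1)=\{(1,-1)\}$, which meets no multiple of the probability simplex. So $\mathbf 1$ is not an eigenvector. Nor is it one for $f=1$ and $g=0$. The version proved in [JZ, Proposition 3.9] does assume $f\ge0$ and $g=1$.

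**Theorem 2(d).** Take $a(\{1\})=a(\{2\})=-1$, and let $b$ be additive with weights $1$ and $2$. Then $h=-1$, while the pair formula gives $-\frac12$. Also $\lambda_2=0$, because $F(x)=-|x_1-x_2|$ and the odd function $x_1-x_2$ has a zero on every admissible $S$.

Only the quotient formula for $h$ survives among these equalities when $a$ takes negative values. In that case $h<0$, and so $a\ge hb$ on all sets. Hence $F(x)\ge hG(x-t\mathbf 1)$ for every $t$. Equality holds for $x=\mathbf 1_C$ at the minimizing value $t=0$.

## References

- **[BRSH]** T. Bühler, S. S. Rangapuram, S. Setzer, M. Hein, *Constrained fractional set programs and their application in local clustering and community detection*, ICML 2013; arXiv:1306.3409.
- **[Ch]** K.-C. Chang, *Spectrum of the 1-Laplacian and Cheeger's constant on graphs*, J. Graph Theory 81 (2016).
- **[Cl]** F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.
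- **[CSZZ]** K.-C. Chang, S. Shao, D. Zhang, W. Zhang, *Lovász extension and graph cut*, arXiv:1803.05257.
- **[HB]** M. Hein, T. Bühler, *An inverse power method for nonlinear eigenproblems with applications in 1-spectral clustering and sparse PCA*, NIPS 2010.
- **[HS]** M. Hein, S. Setzer, *Beyond spectral clustering: tight relaxations of balanced graph cuts*, NIPS 2011.
- **[JZ]** J. Jost, D. Zhang, *Discrete-to-Continuous Extensions: Lovász extension, optimizations and eigenvalue problems*, arXiv:2106.03189.
- **[JZ2]** J. Jost, D. Zhang, *Discrete-to-Continuous Extensions: piecewise multilinear extension, min-max theory and spectral theory*, arXiv:2106.04116.
- **[LM]** P. Li, O. Milenkovic, *Submodular hypergraphs: p-Laplacians, Cheeger inequalities and spectral clustering*, ICML 2018; arXiv:1803.03833.
- **[SYZZ]** S. Shao, C. Yang, D. Zhang, W. Zhang, *Equivalent spectral theory for fundamental graph cut problems*, arXiv:2411.11077.
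- **[Z]** D. Zhang, *Choquet-type extensions of set-pair functions, and applications in graph limits, hypergraphs, and metric measure spaces*, arXiv:2608.09606.
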